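\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem*{Theorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\alloc}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}

\title{Competitive Equilibrium with Generic Budgets:\\ The Limits of Additivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a Fisher market with indivisible goods, a competitive equilibrium may fail to exist. Babaioff, Nisan and Talgam-Cohen proposed to restore existence by slightly perturbing the budgets, and asked whether this always succeeds for two agents with additive preferences. We show that it does not: there is a market with eight items, on seven of which the two agents agree, that has no equilibrium for an interval of budgets. We then settle the question for every number of agents and every budget profile. Each profile other than $(1/2,1/2)$ has a neighborhood throughout which some additive market has no equilibrium. In particular, almost equal budgets do not suffice for three or more agents, even with identical additive valuations. Finally, we show that with five items, generic budgets guarantee an equilibrium for two additive agents but not for three.
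\end{abstract}

\section{Introduction}

This paper concerns markets in which indivisible items are bought with artificial currency, and an agent's budget expresses her entitlement. A competitive equilibrium of such a market yields an allocation with strong efficiency and fairness properties. It need not exist, as one item and two equal budgets show, but that example disappears under any perturbation of the budgets. Our goal is to determine how far such \emph{generic} budgets go when preferences are additive.

\subsubsection*{Motivation 1: Two additive agents.}

Babaioff, Nisan and Talgam-Cohen \cite{BNT19} proved that for monotone preferences, generic budgets guarantee an equilibrium when there are at most 3 items, or 4 items and 2 agents. They also gave a counterexample with 5 items and 2 agents, which relies on complements and substitutes. For two \emph{additive} agents and any number of items, they proved existence in two cases \cite{BNT21}: when the budgets are unequal but sufficiently close, and when the preferences are identical and the budgets are generic. Removing these conditions is singled out in \cite{BNT19} as the central open question of the area. \emph{Do generic budgets always guarantee an equilibrium for two additive agents?}

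\subsubsection*{Motivation 2: Almost equal entitlements.}

Segal-Halevi \cite{Seg20} showed that with 4 items, generic existence holds for 3 additive agents and fails for 4. He left open the cases of 2 or 3 additive agents with 5 or more items. As noted in \cite{BNT21}, his counterexample does not rule out existence near equal budgets, which is the relevant regime for fair division among equals. Whether an equilibrium exists there for more than two additive agents is posed as an open problem in \cite{BNT21}. \emph{Near which budget profiles does a small perturbation guarantee an equilibrium?}

\subsection{Our model}

A market consists of a set $M$ of $m$ items and $n\ge2$ agents. Agent $i$ has an additive valuation $v_i$ with nonnegative item values, and a budget $b_i>0$. We normalize $\sum_i b_i=1$. An allocation $\alloc=(S_1,\dots,S_n)$ is a partition of all the items. Prices are nonnegative, and $p(S)=\sum_{j\in S}p_j$.

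\begin{definition}[CE]
A pair $(\alloc,p)$ is a competitive equilibrium (CE) if for every agent $i$ we have $p(S_i)\le b_i$, and $p(T)>b_i$ whenever $v_i(T)>v_i(S_i)$.
\end{definition}

A market has a CE \emph{generically} if the budget profiles without a CE form a set of measure zero.

\subsection{Our results}

\subsubsection*{Two agents.}

Our first result answers the first question in the negative.

\begin{Theorem}[Informal]
There is a market with 2 additive agents and 8 items that has no CE for any $b_1\in[11/28,\,2/5]$. On the other hand, every market with 2 additive agents and at most 5 items has a CE generically.
\end{Theorem}

The two valuations in the counterexample differ on a single item, so the theorem of \cite{BNT21} for identical preferences does not survive even this change. It also follows that in the hierarchy of \cite{BNT19} (lexicographic, additive, responsive, submodular, general), only the lowest class guarantees generic existence for two agents.

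\subsubsection*{Three agents.}

\begin{Theorem}[Informal]
There is a market with 3 additive agents and 5 items that has no CE for an open set of budgets. There is also a market with 3 identical additive agents and 8 items that has no CE whenever all budgets are at least $0.32$.
\end{Theorem}

Five items is optimal by \cite{Seg20}. Table~\ref{tab} shows the resulting picture. It is complete except for two agents with six or seven items, which we do not resolve.

\begin{table}[h]
\centering
\begin{tabular}{lccccc}
\toprule
 & $m\le3$ & $m=4$ & $m=5$ & $m=6,7$ & $m\ge8$\\
\midrule
$n=2$ & yes & yes & \textbf{yes} & open & \textbf{no}\\
$n=3$ & yes & yes & \textbf{no} & \textbf{no} & \textbf{no}\\
$n\ge4$ & yes & no & no & no & no\\
\bottomrule
\end{tabular}
\caption{Does every additive market have a CE generically? Bold entries are new. The other answers are from \cite{BNT19,Seg20}.}
\label{tab}
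\end{table}

\subsubsection*{Arbitrary budgets.}

Our main result answers the second question completely.

\begin{Theorem}[Informal]
For every $n\ge2$ and every budget profile $b\ne(1/2,1/2)$, there is a market with $n$ additive agents that has no CE anywhere in a neighborhood of $b$. The valuations agree on all items but one, and they are identical if the budgets in $b$ are equal.
\end{Theorem}

The exception is necessary: by \cite{BNT21}, every market with two additive agents has a CE whenever $|b_1-b_2|$ is positive and sufficiently small. Two equally entitled agents are therefore the \emph{only} case in which a small perturbation always works.

\subsection{Additional related work}

Almost equal budgets were introduced by Budish \cite{Bud11}, together with approximate market clearing. The journal version \cite{Seg20} of Segal-Halevi's work completes the classification for monotone preferences. It corrects the conference version cited in \cite{BNT19}, showing that generic existence fails for 3 monotone agents and 4 items.

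Our negative results exhibit cheap bundles by averaging. Arguments of this kind underlie the fairness guarantees of \cite{Bud11,BNT21,Seg20}, and in their general form they define the AnyPrice share of Babaioff, Ezra and Feige \cite{BEF21}. Two additive agents can always both receive their AnyPrice shares \cite{BEF21}, so these shares alone cannot give a two-agent counterexample. We apply averaging only after setting aside a bundle whose price is controlled by the equilibrium. The preference of agent~1 in Example~\ref{ex:five} is modeled on the four-agent example of \cite{Seg20}. Our positive result follows \cite{BNT21} in examining consecutive Pareto optimal allocations and using valuations as prices.

\subsection{Organization}

Section~\ref{sec:pre} collects two basic facts. Sections~\ref{sec:two} and~\ref{sec:three} give the small counterexamples, and Section~\ref{sec:all} treats arbitrary budgets. Section~\ref{sec:pos} proves existence for two agents and five items.

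\section{Preliminaries}
\label{sec:pre}

We write $S+j$ and $S-j$ for adding and removing an item. Since all items are sold, every CE satisfies $p(M)\le1$.

\begin{lemma}[Price of a complement]
\label{lem:comp}
Let $(\alloc,p)$ be a CE and let $Z\subseteq M$. If $S_i=Z$ or $v_i(S_i)<v_i(Z)$, then $p(M\setminus Z)\le1-b_i$.
\end{lemma}

\begin{proof}
In the first case the other agents pay for $M\setminus Z$. In the second, $p(Z)>b_i$ and $p(M)\le1$.
\end{proof}

\subsubsection*{Ties and extra items.}

The next observation is standard; for tie-breaking see \cite{Seg20}.

\begin{claim}
\label{cla:pad}
Modify a market by adding items of sufficiently small value and perturbing all values sufficiently little. Then every CE of the new market restricts to a CE of the original one, with the same budgets.
\end{claim}

\begin{proof}
The restricted bundle $S_i\cap M$ is affordable. If $T\subseteq M$ is strictly better than $S_i\cap M$ in the original market, then it is strictly better than $S_i$ in the new one, and so it is unaffordable.
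\end{proof}

Thus our counterexamples extend to any larger number of items and can be made to have strict preferences. Likewise, in proving existence we may assume positive values and strict preferences.

\section{Two agents}
\label{sec:two}

The counterexample uses the fact that subset sums are sparse near zero and dense further up. The poorer agent is entitled to slightly more than one special item. Topping that item up takes a whole additional item, which is more than the richer agent can be made to give up.

\begin{example}[2-agent 8-item market with no CE]
\label{ex:eight}
The set $O$ of \emph{ordinary} items consists of three \emph{heavy} items of value $3$ and four \emph{light} items of value $2$. Both agents use these values, so $O$ is worth $17$. The eighth item $g$ is worth $10.5$ to agent~1 and $8.5$ to agent~2.
\end{example}

\begin{theorem}[8 items]
\label{thm:eight}
The market of Example~\ref{ex:eight} has no CE if $11/28\le b_1\le2/5$.
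\end{theorem}

The proof uses the following lemma, whose second part is needed in Section~\ref{sec:three}.

\begin{lemma}
\label{lem:seven}
At any prices, $O$ contains a bundle of value $11$ that costs at most $\frac{11}{17}p(O)$, and a bundle of value $8$ that costs at most $\frac8{17}p(O)$.
\end{lemma}

\begin{proof}
Let $H$ and $L$ be the sets of heavy and light items. Both $H$ with the cheapest light item, and $L$ with the cheapest heavy item, have value $11$. A weighted average of their prices is at most
\[
\tfrac8{17}\bigl(p(H)+\tfrac14p(L)\bigr)+\tfrac9{17}\bigl(\tfrac13p(H)+p(L)\bigr)=\tfrac{11}{17}p(O).
\]
Both the two cheapest heavy items with the cheapest light item, and $L$ itself, have value $8$. A weighted average of their prices is at most
\[
\tfrac{12}{17}\bigl(\tfrac23p(H)+\tfrac14p(L)\bigr)+\tfrac5{17}p(L)=\tfrac8{17}p(O).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eight}]
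Suppose $(\alloc,p)$ is a CE. We first show that $v_1(S_1)\ge11$. Otherwise $S_1=\{g\}$ or $v_1(S_1)\le10<v_1(g)$, so $p(O)\le1-b_1$ by Lemma~\ref{lem:comp}. By Lemma~\ref{lem:seven}, some bundle of value $11$ costs at most $\frac{11}{17}(1-b_1)\le b_1$, a contradiction.

If $g\in S_2$, it follows that $v_2(S_2)\le8.5+17-11=14.5$. If $g\in S_1$, then $S_2$ is a proper subset of $O$. In both cases there is a light item $h$ such that $S_2=O-h$ or $v_2(S_2)<15=v_2(O-h)$. By Lemma~\ref{lem:comp}, $p_g+p_h\le b_1$.

The set $O-h$ has three heavy and three light items. Let $T$ consist of $g$, $h$, and the cheapest item of each kind in $O-h$. Then
\[
p(T)\le p_g+p_h+\tfrac13p(O-h)=\tfrac13p(M)+\tfrac23(p_g+p_h)\le\tfrac13+\tfrac23b_1\le\tfrac35\le b_2 .
\]
But $v_2(T)=15.5>v_2(S_2)$, a contradiction.
\end{proof}

\section{Three agents}
\label{sec:three}

With a third agent, five items are enough.

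\begin{example}[3-agent 5-item market with no CE]
\label{ex:five}
There is an item $t$ and two pairs $X$ and $Y$ of \emph{small} items. The values are:
\begin{center}
\begin{tabular}{lccc}
 & $t$ & each item of $X$ & each item of $Y$\\
\midrule
agent 1 & 9 & 5 & 3\\
agent 2 & 7 & 5 & 3\\
agent 3 & 7 & 3 & 5
\end{tabular}
\end{center}
\end{example}

\begin{theorem}[5 items]
The market of Example~\ref{ex:five} has no CE if $b_1>b_2\ge1/3$ and $b_3\ge2/7$.
\end{theorem}

\begin{proof}
Suppose $(\alloc,p)$ is a CE, and note that $b_2>b_3$. Assume some agent $i$ holds nothing, or just one small item. Then $p_t>b_i$, and the others pay for $t$ and at least three small items. These three cost less than $1-2b_i$, so two of them cost less than $\frac23(1-2b_i)\le b_i$. Agent $i$ prefers any two small items to her bundle, a contradiction. Hence one agent holds exactly $\{t\}$, and the other two hold two small items each.
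\begin{itemize}
\item Case 1: Agent 1 holds $t$. She prefers $X$, so $p(X)>b_1$ and $p(Y)<b_2+b_3-b_1<b_3$. Agent~3 can afford $Y$, her unique best pair of small items, so she holds it. Then agent~2 holds $X$, contradicting $p(X)>b_1$.
\item Case 2: Agent 1 does not hold $t$. She can afford it, so she must hold $X$. If agent~2 holds $Y$, she prefers $t$, which costs at most $b_3$. If agent~2 holds $t$, she prefers the cheaper item of $X$ together with the cheaper item of $Y$, which cost at most $(b_1+b_3)/2\le b_2$. Either way we have a contradiction.\qedhere
\end{itemize}
\end{proof}

The ordinary items of Example~\ref{ex:eight} give a counterexample that covers a full neighborhood of equal budgets.

\begin{theorem}[Identical agents]
Consider 3 agents who all value $O$ as in Example~\ref{ex:eight} and value $g$ at $7.5$. If every budget is at least $8/25$, then no CE exists.
\end{theorem}

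\begin{proof}
Suppose that in a CE, agent $i$ gets value less than $8$. Then $S_i=\{g\}$ or $v_i(S_i)<v_i(g)$, so $p(O)\le1-b_i$ by Lemma~\ref{lem:comp}. By Lemma~\ref{lem:seven}, a bundle of value $8$ costs at most $\frac8{17}(1-b_i)\le b_i$, a contradiction. So every agent gets at least $8$, and the holder of $g$ also holds an ordinary item. This leaves value at most $15$ for the other two agents, who need $16$.
\end{proof}

\section{Arbitrary budgets}
\label{sec:all}

In this section we extend the eight-item constructions to every budget profile but one.

\begin{theorem}[All budget profiles]
\label{thm:all}
Let $n\ge2$, and let $b\ne(1/2,1/2)$ be a budget profile for $n$ agents. There is an additive market that has no CE for any profile $b'$ in some neighborhood of $b$. Its valuations agree on all items but one, and they are identical if $b_1=\dots=b_n$.
\end{theorem}

The following lemma takes the place of Lemma~\ref{lem:seven}.

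\begin{lemma}
\label{lem:round}
Let $K$ be a positive integer, and let $R$ consist of $s_1$ items of value $K$ and $s_2$ items of value $K+1$. Let $t$ be an integer such that $\lambda=t/v(R)$ satisfies $\min(\lambda,1-\lambda)\cdot\min(s_1,s_2)\ge K+1$. Then at any prices, some $T\subseteq R$ has $v(T)=t$ and $p(T)\le\lambda p(R)$.
\end{lemma}

\begin{proof}
The line $Kx+(K+1)y=t$ contains integer points, and consecutive ones differ by $(K+1,-K)$. The point $(\lambda s_1,\lambda s_2)$ lies on this line, so it is a convex combination of two consecutive integer points. By assumption both lie in $[0,s_1]\times[0,s_2]$. Draw $(x,y)$ according to this combination, and then draw $x$ items of the first kind and $y$ of the second uniformly at random. The bundle always has value $t$, and it contains each item with probability $\lambda$. Its expected price is therefore $\lambda p(R)$.
\end{proof}

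\begin{proof}[Proof of Theorem~\ref{thm:all}]
Let $\beta=\min_i b_i$. Then $\beta<1/2$, so $r=\beta/(1-\beta)$ lies in $(0,1)$. Call agent $i$ \emph{poor} if $b_i=\beta$. Fix an integer $K\ge(n+1)/\beta$.

The set $O$ consists of $s$ light items of value $K$ and $s$ heavy items of value $K+1$, for all agents. Put
\[
V=(2K+1)s,\qquad\theta=\lceil rV\rceil-1,
\]
so that $rV-1\le\theta<rV$. One further item $g$ is worth $\theta-\frac12$ to the poor agents and $\theta-K-1$ to any others. Let $w$ be the valuation that gives $g$ the latter value, and let $W=w(M)=V+\theta-K-1$.

We apply Lemma~\ref{lem:round} to finitely many targets $t$, and for each of them $\lambda$ has a limit in $(0,1)$ as $s\to\infty$. Fix $s$ so large that all these applications are valid and $w(g)>0$. Then take $b'$ so close to $b$ that the finitely many strict inequalities below remain true at $b'$. Suppose $(\alloc,p)$ is a CE for $b'$.

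\begin{claim}
\label{cla:poor}
Every poor agent $i$ has $v_i(S_i)\ge\theta$ and $w(S_i)\ge\theta-1$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cla:poor}]
If $v_i(S_i)<\theta$, then $S_i=\{g\}$ or $v_i(S_i)<v_i(g)$, so $p(O)\le1-b'_i$ by Lemma~\ref{lem:comp}. Since $\theta/V\to r$, Lemma~\ref{lem:round} gives a bundle of value $\theta$ and price at most $(\theta/V)(1-b'_i)$. This is affordable because $(\theta/V)(1-\beta)<\beta$, a contradiction. So $v_i(S_i)\ge\theta$. If $g\notin S_i$, then $w(S_i)=v_i(S_i)$. Otherwise $S_i$ contains another item, and $w(S_i)\ge w(g)+K=\theta-1$.
\end{proof}

We finish according to the number of agents.

\medskip\noindent\emph{Case 1: $n=2$.} Let agent~1 be the poor one, so $v_2=w$ and $b_1/b_2=r$. If $g\in S_2$, then $w(S_2)\le W-\theta=V-K-1$. If $g\in S_1$, then $S_2$ is a proper subset of $O$. So for some light item $h$, the set $R=O-h$ satisfies $S_2=R$ or $w(S_2)<V-K=w(R)$. By Lemma~\ref{lem:comp}, $p_g+p_h\le b'_1$.

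Let $t=\lceil(1-r)(V-K)\rceil-1$ and $\lambda=t/(V-K)$. Then $\lambda<1-r$ and $\lambda\to1-r$. Take $T\subseteq R$ from Lemma~\ref{lem:round}. We have
\[
p(T+g+h)\le\lambda p(M)+(1-\lambda)(p_g+p_h)\le b'_1+\lambda b'_2 ,
\]
which is at most $b'_2$ because $b_1+\lambda b_2<b_2$. On the other hand, since $rK>\beta K\ge3$,
\[
w(T+g+h)=t+\theta-1\ge(1-r)(V-K)+rV-3>V-K\ge w(S_2).
\]
So agent~2 can afford a better bundle, a contradiction.

\medskip\noindent\emph{Case 2: $n\ge3$.} Consider an agent $j$ who is not poor, so $\beta<b_j<1-\beta$. Let $t=\lceil b_jW\rceil-1$ and $\mu=t/W<b_j$. As $s\to\infty$,
\[
\frac tV\to\frac{b_j}{1-\beta}\in(0,1),\qquad\frac{t-w(g)}V\to\frac{b_j-\beta}{1-\beta}\in(0,1).
\]
Take $T,T'\subseteq O$ from Lemma~\ref{lem:round}, with values $t$ and $t-w(g)$. Since $t-\mu w(g)=\mu V$,
\[
(1-\mu)p(T)+\mu p(T'+g)\le\mu p_g+\frac{t-\mu w(g)}V\,p(O)=\mu p(M)\le\mu .
\]
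So agent $j$ can afford $T$ or $T'+g$, and $w(S_j)\ge t\ge b_jW-1$.

Next, $\beta W<\beta(1+r)V-\beta K\le rV-(n+1)$. By Claim~\ref{cla:poor}, every poor agent $i$ therefore has
\[
w(S_i)\ge rV-2>b_iW+(n-1).
\]
At least one agent is poor, so summing over all agents gives $\sum_iw(S_i)>W$, a contradiction.
\end{proof}

\section{Two agents and five items}
\label{sec:pos}

We now show that the five-item counterexample of \cite{BNT19} has no additive analogue.

\begin{proposition}[5 items]
\label{pro:five}
A market with 2 additive agents and at most 5 items has a CE for all but finitely many budget profiles.
\end{proposition}

By Claim~\ref{cla:pad} we assume $m=5$, positive values and strict preferences. We write bundles as strings, write $S\prec_iT$ for $v_i(S)<v_i(T)$, and identify a set $S$ with the allocation $(S,M\setminus S)$. Thus $S$ is Pareto optimal (PO) if and only if no $T$ has $T\succ_1S$ and $T\prec_2S$. The orders $\prec_1$ and $\prec_2$ agree on the PO sets, which run from $\emptyset$ to $M$.

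For consecutive PO sets $A\prec_1B$, define
\[
U=\{T:T\succ_1A\},\qquad D=\{T:T\prec_2B\}.
\]
Then $A\in D$ and $B\in U$. The two families are disjoint, since a common member would equal, or be dominated by, a PO set strictly between $A$ and $B$. We use the following consequences throughout.
\begin{itemize}
\item $U$ is closed under supersets and contains all proper supersets of $A$. Similarly, $D$ is closed under subsets and contains all proper subsets of $B$. Hence $B\not\subseteq A$, and if $A\subset B$ then $|B\setminus A|=1$.
\item If $T\in U$ and $T'\in D$, then $T\succ_1A\succeq_1T'$ and $T\succeq_2B\succ_2T'$.
\end{itemize}

\begin{definition}[Bridge]
A bridge for $(A,B)$ is a nonzero price vector $p$ such that $p(T)\ge p(A)=p(B)\ge p(T')$ for all $T\in U$ and $T'\in D$.
\end{definition}

\begin{lemma}
\label{lem:bridge}
If every pair of consecutive PO sets has a bridge, then a CE exists for all but finitely many budget profiles.
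\end{lemma}

\begin{proof}
For a PO set $S$, let $C_S$ be the polytope of price vectors with $p(M)=1$ such that $p(T)\ge p(S)$ whenever $T\succ_1S$, and $p(T)\le p(S)$ whenever $T\prec_2S$. If these inequalities are all strict, then $(S,p)$ is a CE for $b_1=p(S)$. They are strict for $q=v_1/v_1(M)$, because $S$ is PO.

The set $J_S=\{p(S):p\in C_S\}$ is a closed interval. Each interior point of $J_S$ is attained by a mixture of $q$ and another point of $C_S$, with positive weight on $q$, and so it admits a CE. A normalized bridge for $(A,B)$ lies in $C_A\cap C_B$, so $J_A$ meets $J_B$. Since $J_\emptyset=\{0\}$ and $J_M=\{1\}$, the intervals cover $[0,1]$. Only their endpoints can lack a CE.
\end{proof}

It remains to construct bridges. Let $P=A\cap B$ and $Q=M\setminus(A\cup B)$. Exchanging the agents gives the \emph{dual} pair $(M\setminus B,M\setminus A)$. This exchanges $P$ with $Q$, exchanges $U$ with $D$ up to complementation, and preserves bridges. Let $\one_Z$ be the vector that prices the items of $Z$ at $1$ and all others at $0$. Directly from the definition:
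\begin{itemize}
\item[$(*)$] Suppose $|Z\cap A|=|Z\cap B|=1$ and $M\setminus Z\notin U$. If $|Z|=1$, or if $|Z|=2$ and $Z\notin D$, then $\one_Z$ is a bridge.
\end{itemize}

\begin{claim}
\label{cla:easy}
A bridge exists if (i) $|B|=1$; or (ii) $|A|=1$ and $A\not\subset B$; or (iii) $B=M\setminus A$.
\end{claim}

\begin{proof}
For (i), start from $v_1$ and lower the price of the item of $B$ to $v_1(A)$. No set in $D$ contains this item, so we obtain a bridge.

For (ii) and (iii), start from $v_2$ and raise the price of one item of $A$ until $p(A)=p(B)$. Every set in $U$ costs at least $v_2(B)=p(B)$. In (ii), no set in $D$ other than $A$ contains the raised item, so we are done. In (iii), let $T\in D$. Then $M\setminus T\notin D$, as otherwise $v_1(M)\le2v_1(A)<v_1(A)+v_1(B)$. So $p(M\setminus T)\ge v_2(B)=p(M)/2$, and hence $p(T)\le p(B)$.
\end{proof}

\begin{claim}
\label{cla:nested}
A bridge exists if $B=A+h$ and $1\le|A|\le3$.
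\end{claim}

\begin{proof}
For $S\subseteq P$ and $T\subseteq Q$, call $(S,T)$ \emph{high} if $(B\setminus S)\cup T\in U$, and \emph{low} if $(A\setminus S)\cup T\in D$. A nonzero price vector with $p_h=0$ is a bridge provided that $p(T)\ge p(S)$ for high pairs and $p(T)\le p(S)$ for low pairs. We claim:
\begin{itemize}
\item[$(\dagger)$] If $(S,T)$ is high and $(S',T')$ is low, with $S'\subseteq S$ and $T\subseteq T'$, then the two pairs are equal.
\end{itemize}
Otherwise, with $X=(A\setminus S)\cup T$, we have $X+h\in U$ and $X+j\in D$ for some $j\notin X+h$. So both agents prefer $h$ to $j$. But if $j\in Q$, then $A+j\in U$ gives $j\succ_2h$. If $j\in P$, then $B-j\in D$ gives $j\succ_1h$. This proves $(\dagger)$.

The pair $(\emptyset,\emptyset)$ is both high and low. By $(\dagger)$, every other high pair has $T\ne\emptyset$, and every other low pair has $S\ne\emptyset$. Price each item of $P$ at $1$. By duality there are two cases, and in each the required inequalities follow from $(\dagger)$.
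\begin{itemize}
\item $|P|=1$ and $|Q|=3$. If $(P,Q)$ is low, price each item of $Q$ at $1/3$. Otherwise price $j\in Q$ at $1$ if $(P,j)$ is high, and at $1/2$ if not.
\item $|P|=|Q|=2$. If $(g,Q)$ is low for some $g\in P$, then $(P,j)$ is high for no $j\in Q$. Passing to the dual if necessary, we may thus assume that $(g,Q)$ is low for no $g\in P$. Price $j\in Q$ at $2$ if $(P,j)$ is high, and at $1$ if not.\qedhere
\end{itemize}
\end{proof}

\begin{claim}
\label{cla:pairs}
A bridge exists if $|A|=|B|=2$.
\end{claim}

\begin{proof}
If $U$ contains a singleton $\{x\}$, then $x\in Q$ and $\one_x$ is a bridge. So assume it does not. Then $\one_M$ is a bridge unless $D$ contains a triple $T$. Such a triple contains neither $A$ nor $B$.

Suppose first that $A$ and $B$ are disjoint. Then $Z=M\setminus T$ meets each of them in one item. Since $v_1(T)+v_1(Z)>2v_1(A)$, we have $Z\notin D$, and $(*)$ applies.

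Now let $A=ga$, $B=gc$ and $Q=xy$. Both agents prefer $c$ to $a$.

\emph{Case 1: $gxy\in D$.} If $ac\notin D$, apply $(*)$ to $Z=ac$. If $ac\in D$, then $xy\prec_1a$ gives $axy\prec_1cxy\prec_1ac\prec_1A$. So every set in $U$ contains at least two of $g,a,c$. No set in $D$ contains all three, so $\one_{gac}$ is a bridge.

\emph{Case 2: $gxy\notin D$.} Then no triple in $D$ contains $g$. We may assume $acxy\in U$, as otherwise $(*)$ applies to $Z=g$. If no pair within $acxy$ is in $U$, then pricing $g$ at $2$ and the other items at $1$ gives a bridge. So let $Y\subset acxy$ be a pair in $U$, and note that $Y\not\subset T$.
\begin{itemize}
\item Subcase (i): $T=acy$ (the case $T=acx$ is symmetric). Then $x\in Y$. If $gx\in D$, then $x\prec_1a\prec_1c$, which gives $Y\prec_1T$, a contradiction. So $(*)$ applies to $Z=gx$.
\item Subcase (ii): $T=axy$ or $T=cxy$. Either way $axy\in D$. If $cx\in U$, then $x\succ_2g$. Since $gay\in U$ gives $ay\succ_2c$, we would get $axy\succ_2B$, a contradiction. So $cx\notin U$, and likewise $cy\notin U$. Hence $Y=ac$. Next, $gx\notin U$, since $x\succ_1a$ would give $cx\succ_1ac$ and thus $cx\in U$. Likewise $gy\notin U$. Now price $g,a,c$ at $2$ and $x,y$ at $1$. No set of price at most $3$ is in $U$, and every set of price at least $5$ is in $U$, so this is a bridge.\qedhere
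\end{itemize}
\end{proof}

\begin{claim}
\label{cla:mixed}
A bridge exists if $\{|A|,|B|\}=\{2,3\}$ and $|P|=1$.
\end{claim}

\begin{proof}
Write $P=g$ and $Q=x$. The sets $A-g$ and $B-g$ are $e$ and $cd$ in some order. Both agents prefer $e$ to $c$ and to $d$. This is clear if $B=ge$. If $A=ge$, it follows from $gc,gd\in D$ and $gec,ged\in U$.

Give $e$ weight $2$ and $c,d$ weight $1$, and let $\ell(S)$ be the weight of $S\subseteq ecd$. Both agents prefer a set of larger weight to one of smaller weight. So for each $F\subseteq gx$, the numbers $\tau$ such that
\[
F\cup S\in U\Rightarrow\ell(S)\ge\tau,\qquad F\cup S\in D\Rightarrow\ell(S)\le\tau
\]
form a nonempty closed interval $I_F$, possibly unbounded. We have $I_g=\{2\}$. Also $I_\emptyset\subseteq[2,\infty)$ since $e,cd\in D$, and $I_{gx}\subseteq(-\infty,2]$ since $A+x\in U$.

If there are $\tau\in I_\emptyset$ and $\tau'\in I_{gx}$ with $\tau+\tau'-2\in I_x$, then the prices $\ell$ on $ecd$, together with $p_g=\tau-2$ and $p_x=2-\tau'$, form a bridge. Otherwise $I_x$ lies entirely above or entirely below $I_\emptyset+I_{gx}-2$. Duality replaces $I_\emptyset,I_{gx},I_x$ by $4-I_{gx},4-I_\emptyset,4-I_x$, so we may assume it lies above. Then there are $S_1,S_2,S_3\subseteq ecd$ with
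\begin{equation}
\label{eq:bad}
S_1\in U,\quad gx\cup S_2\in U,\quad x\cup S_3\in D,\quad\ell(S_1)+\ell(S_2)-\ell(S_3)\le1.
\end{equation}

Consider any solution of \eqref{eq:bad}, and let $z=\one_{S_1}+\one_{S_2}-\one_{S_3}$. The three memberships give $v_1\cdot z>v_1(A-g)$ and $v_2\cdot z>v_2(B-g)$. Hence $v_i\cdot z>v_i(e)$ for some agent $i$. The set $S_1$ contains $e$ and at least one of $c,d$, so
\[
z_e\ge0,\qquad z_c,z_d\ge-1,\qquad z_c+z_d\ge-1,\qquad2z_e+z_c+z_d\le1 .
\]
If $z_e\ge1$, then $z_e=1$ and $\{z_c,z_d\}=\{0,-1\}$, so $v_i\cdot z<v_i(e)$. If $z_e=0$ and $z_c,z_d\le1$, then $v_i\cdot z\le\max(v_i(c),v_i(d))<v_i(e)$. Therefore $z_e=0$ and $\{z_c,z_d\}=\{2,-1\}$. This means that $(S_1,S_2,S_3)$ is $(ec,c,ed)$ or $(ed,d,ec)$.

By symmetry assume that the first of these is a solution. Then $gxd\notin U$, since otherwise $(ec,d,ed)$ would also solve \eqref{eq:bad}. As $ec\in U$, we can apply $(*)$ to $Z=ec$.
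\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:five}]
If $A\subset B$, a bridge exists by Claim~\ref{cla:nested}, or by Claim~\ref{cla:easy}(i) or its dual. Otherwise, Claim~\ref{cla:easy} and its dual leave only the cases in which $|A|,|B|\in\{2,3\}$ and $B\ne M\setminus A$. Equal sizes are covered by Claim~\ref{cla:pairs} and its dual. Unequal sizes force $|P|=1$ and are covered by Claim~\ref{cla:mixed}. Lemma~\ref{lem:bridge} completes the proof.
\end{proof}

\section{Summary}

Generic budgets do not guarantee a competitive equilibrium for additive preferences, even with two agents. The only entitlements near which a small perturbation always succeeds are those of two equal agents. For three or more additive agents, the number of items at which generic existence first fails is now known exactly. For two agents it is 6, 7 or 8, and determining it remains open. It would also be interesting to know whether, for $n\ge3$, the valuations in Theorem~\ref{thm:all} can be made identical for every budget profile.

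\begin{thebibliography}{9}

\bibitem{BEF21}
Moshe Babaioff, Tomer Ezra, and Uriel Feige.
\newblock Fair-share allocations for agents with arbitrary entitlements.
\newblock arXiv:2103.04304, 2021.

\bibitem{BNT19}
Moshe Babaioff, Noam Nisan, and Inbal Talgam-Cohen.
\newblock Competitive equilibrium with generic budgets: Beyond additive.
\newblock arXiv:1911.09992, 2019.

\bibitem{BNT21}
Moshe Babaioff, Noam Nisan, and Inbal Talgam-Cohen.
\newblock Competitive equilibrium with indivisible goods and generic budgets.
\newblock {\em Mathematics of Operations Research}, 46(1):382--403, 2021. arXiv:1703.08150.

\bibitem{Bud11}
Eric Budish.
\newblock The combinatorial assignment problem: Approximate competitive equilibrium from equal incomes.
\newblock {\em Journal of Political Economy}, 119(6):1061--1103, 2011.

\bibitem{Seg20}
Erel Segal-Halevi.
\newblock Competitive equilibrium for almost all incomes: Existence and fairness.
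\newblock {\em Autonomous Agents and Multi-Agent Systems}, 34, 2020. arXiv:1705.04212.

\end{thebibliography}

\end{document}
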